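\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\cal C}}
\newcommand{\Ric}{\mathop{\rm Ric}\nolimits}
\newcommand{\statem}[2]{\begin{center}\parbox{.88\textwidth}{{\bf #1:}\ {\em #2}}\end{center}}
\newcommand{\sect}[1]{\vskip 1cm\noindent{\bf #1}\vskip 0.5cm}
\newcommand{\subsect}[1]{\vskip 0.6cm{\bf #1}\vskip 0.3cm}
\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\epf}{\hfill$\square$\par\medskip}
\begin{document}

\begin{center}
{\bf EXOTIC SOURCES FOR ARBITRARY VACUUM FIELDS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\sect{Abstract}

Brans showed that the exoticness of certain smooth structures on $\R^4$ can be confined to a timelike world tube, and conjectured that such a tube can act as the source of an exterior field. His metrics obey no field equation inside the tube. We show that every smooth vacuum metric given outside a tube, with spacelike time slices and any cosmological constant, continues to a smooth, stably causal {\it vacuum} metric on {\it every} exotic $\R^4$. No smallness, symmetry or decay is assumed. If the exterior is geodesically complete at infinity, the resulting spacetime can be made inextendible. Kerr exteriors of all masses and angular momenta are included, even those of negative mass. The main step is a proof that any two sets of vacuum initial data near a two-sphere are joined by a finite chain of overlapping vacuum data sets. The exotic solutions cannot be globally hyperbolic, and we do not claim that they are geodesically complete.

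\sect{I. Introduction}

An observer who measures a Kerr field around some region of space will ask what is inside. The familiar answers are matter, a black hole, or a wormhole. Four-dimensional differential topology suggests another, since there are smooth manifolds $\R^4_\Theta$ homeomorphic but not diffeomorphic to $\R^4$. Brans \cite{b1,b2} found examples whose global topological coordinates are smooth outside a world tube. He showed that a vacuum metric outside the tube continues inward as a smooth Lorentz metric, and conjectured that the tube can serve as a source. His continuation comes from obstruction theory, which gives no control of the Einstein tensor. The exterior field might therefore be due to matter that was introduced along the way. The conjecture was stated informally, and we take it in the following form.

\statem{Question}{Which vacuum fields outside a world tube continue to solutions of the vacuum equations on the whole of an $\R^4_\Theta$, and for which $\R^4_\Theta$?}

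We shall see that there is no restriction on either the field or the manifold.

Other readings of the conjecture have been studied. Asselmeyer \cite{as} argued that a change of smooth structure on a compact manifold produces source terms in the field equations. S{\l}adkowski \cite{sl} argued for a gravitational effect from the scarcity of isometries of certain $\R^4_\Theta$, and Asselmeyer-Maluga and Brans \cite{ab} interpreted the source terms as fermions. Etesi \cite{et} proposed a twistor construction of Ricci-flat Lorentz metrics on a particular large $\R^4_\Theta$ and on connected sums with it. It is also folklore that every $\R^4_\Theta$ has an incomplete flat metric, by immersion theory. None of this work continues a prescribed exterior field as a vacuum solution. In the negative direction, Chernov and Nemirovski \cite{cn} proved that no $\R^4_\Theta$ is globally hyperbolic.

The closest analytic results are the gluing theorems. Corvino \cite{co}, Corvino and Schoen \cite{cs}, and Chru\'sciel and Delay \cite{cd} join nearby vacuum data, up to finitely many obstructions. Czimek and Rodnianski \cite{cr} and Mao, Oh and Tao \cite{mot} remove those obstructions for nearly flat data, under a positivity condition on the gain in mass. Chru\'sciel and Cong \cite{cc} extend arbitrary vacuum data a short distance across a boundary. We need to join data that are far apart, and the positive mass theorem forbids doing so on a spacelike ball in general. We therefore glue many times and arrange the pieces along a hypersurface that doubles back through the time direction. The idea of treating local solutions up to such chains comes from Haefliger and Gromov \cite{ha,gr}.

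Section II fixes definitions and lists the results we quote. Section III gives three elementary constructions with smooth maps. Sections IV and V solve the field equations inside the tube, and Section VI proves the main theorem.

\sect{II. Spacetime Structures and Initial Data}

Points of standard $\R^4$ are written $(t,x)$, with $x\in\R^3$ and $r=|x|$. The {\bf exterior} is $E=\{r\ge1\}$. Fix $\Lambda\in\R$, and call a smooth Lorentz metric {\bf vacuum} if $\Ric g=\Lambda g$. A {\bf temporal function} is a smooth function with timelike gradient. A spacetime that has one is time-orientable and stably causal.

An {\bf exterior field} is a vacuum metric on an open neighborhood of $E$ for which $t$ is temporal. It is {\bf complete at infinity} if no affinely parametrized geodesic $[0,T)\to E$ with $T<\infty$ eventually leaves every compact set. A spacetime is {\bf inextendible} if it is not smoothly isometric to a proper open subset of a connected four-manifold with a $C^2$ Lorentz metric, vacuum or not.

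From topology we use the following.

\statem{Theorem (Hirsch \cite{hi})}{A connected, non-compact, parallelizable $n$-manifold admits a local diffeomorphism into $\R^n$.}

\statem{Theorem (Cantrell \cite{ca})}{If a topological three-sphere in $S^4$ is locally flat except possibly at one point, the closure of each complementary component is a four-cell.}

{\bf Initial data} on a three-manifold are pairs $u=(\gamma,\pi)$, with $\gamma$ Riemannian and $\pi^{ij}=K^{ij}-({\rm tr}\,K)\gamma^{ij}$. They are smooth unless stated otherwise, and are vacuum if
\[
\C(u):=\Big(R(\gamma)-|\pi|^2+\tfrac12({\rm tr}\,\pi)^2-2\Lambda,\ D_j\pi^{ij}\Big)=0 .
\]
By Choquet-Bruhat's theorem \cite[Ch.~7]{he}, vacuum data have a vacuum development $-dt^2+\gamma(t)$ near $t=0$. Its germ at a point of the slice depends only on the germ of the data there.

A {\bf KID} (Killing initial data) is a pair $(N,Y)$ in the kernel of the formal adjoint of the linearization of $\C$. ``No KIDs'' means that this kernel is zero. On a connected domain, a KID that vanishes on an open set vanishes identically, whether or not the data are vacuum \cite[Prop.~2.1]{ch}.

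\statem{Deformation Theorem (Corvino--Schoen, Chru\'sciel--Delay)}{Let $\Omega$ be a connected, relatively compact domain with smooth boundary. Let $u$ be data near $\bar\Omega$, not necessarily vacuum, with no KIDs on $\Omega$. Suppose that $u_n\to u$ and $f_n\to0$ in $C^\infty(\bar\Omega)$, with the $f_n$ supported in a fixed compact subset of $\Omega$. Then for large $n$ there are smooth data $u_n'$, equal to $u_n$ outside $\Omega$, with $\C(u_n')=\C(u_n)+f_n$.}

See \cite[Thm.~2]{cs} and, for uniformity in the background, \cite[Thm.~3.9 and \S5]{cd}. A detailed treatment for non-vacuum backgrounds is in \cite[\S\S3, 5]{ch}, whose modified operator is the usual one when $W=-{\rm div}\,\pi$.

\statem{Theorem (Beig--Chru\'sciel--Schoen \cite{bcs})}{For each $\Lambda$ and each finite $k\ge6$ there are vacuum data of class $C^k$ and a point no neighborhood of which carries a non-zero KID. Absence of KIDs on a relatively compact domain is an open condition in the $C^3$ topology.}

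The second assertion is Proposition 4.2 of \cite{bcs}. The first follows from Theorems 1.3(5) and 1.2 there, applied to a flat three-torus with constant $K$ satisfying the constraints and $({\rm tr}\,K)^2>3\Lambda$.

We need to detect absence of KIDs at a single point. For vacuum data, the quantities $(N,D_iN,Y_i,D_{[i}Y_{j]})$ formed from KIDs are exactly the parallel sections of a connection on a bundle of rank ten. Its coefficients are analytic functions of the two-jet of the data \cite[\S5]{bcs}. Call the data {\bf rigid at $p$} if the curvature of this connection and all its covariant derivatives have no common non-zero null vector at $p$. Finitely many derivatives then suffice. Thus rigidity at $p$ is certified by the non-vanishing of a determinant that is an analytic function of a finite jet of $u$ at $p$.

\statem{Fact}{Vacuum data that are rigid at $p$ have no KIDs on any connected neighborhood of $p$. Analytic vacuum data with no KIDs on a connected, simply connected domain are rigid at every point.}

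The first statement holds because the curvature and its derivatives annihilate parallel sections. For the second, these endomorphisms generate the holonomy algebra of an analytic connection \cite[Ch.~II, \S10]{kn}, so a common null vector would extend to a global parallel section.

\sect{III. Three Elementary Constructions}

Vacuum metrics and temporal functions both pull back under local diffeomorphisms. This section supplies the maps by which we shall pull them back.

\subsect{1. Stretching}

\statem{Lemma 1}{Every open set $U\supset E\cup\{t=0\}$ contains an open set $U'\supset E$ that is diffeomorphic to $\R^4$ by a map equal to the identity on $E$.}

\pf Let $U'$ consist of the points $(t,x)$ for which the segment from $(0,x)$ to $(t,x)$ lies in $U$. It is open and contains $E$. Choose a smooth $a\ge1$ on $U'$ with $a=1$ on $E$ and $a\ge1/{\rm dist}(\cdot,\R^4\setminus U')$ near $\partial U'$. For fixed $x$, the integral $\int_0^ta(t',x)\,dt'$ diverges at both ends of its interval of definition. Hence $(t,x)\mapsto(\int_0^ta\,dt',x)$ is the required map.\epf

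\subsect{2. Confining}

The next two constructions use the sets
\[
P=\{t\le0,\ r\le3\},\qquad B=\{|t|<2,\ r<4\}.
\]
Fix an increasing diffeomorphism $\theta:\R\to(-1,\infty)$ with $\theta(t)=t$ for $t\ge0$. For smooth $\beta:\R^3\to[0,1]$ vanishing when $r\ge3$, put
\[
\sigma_\beta(t,x)=\big((1-\beta(x))\,t+\beta(x)\,\theta(t),\ x\big).
\]
This is a local diffeomorphism, equal to the identity outside $P$.

A smooth properly embedded ray in a four-manifold $X$, prolonged slightly past its initial point, has a tubular neighborhood. This gives an open embedding $j:\R^4\to X$ that takes a half-line $\{t\le t_0,\ x=0\}$ onto the ray and is proper on every set $\{t\le{\rm const},\ r\le{\rm const}\}$. We call $j$ a {\bf ray chart}.

The following lemma refines the end-sum argument of Gompf and Brans \cite{go,b2} by adding an immersion compatible with the topological coordinates.

\statem{Lemma 2}{Let $X$ be a smooth manifold homeomorphic to $\R^4$. There are a homeomorphism $h:X\to\R^4$, a local diffeomorphism $F:X\to\R^4$, and an open set $O\supset E$ such that $h=F$ on $h^{-1}(O)$.}

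\pf Since $X$ is contractible, Hirsch's theorem gives a local diffeomorphism $F_0:X\to\R^4$. Choose a ray chart $j$. On a small ball about the origin, $F_0j$ agrees with a diffeomorphism of $\R^4$, by the disc theorem \cite{pa}. Composing $F_0$ with its inverse and rescaling, we may assume that $F_0j$ is the identity on $B$.

Take $\beta=0$ for $r\le1$ and $\beta=1$ near $r=2$. Define $F_1=F_0$ outside the closed set $j(P)$, and on $\{t<1,\ r<4\}$ put
\[
F_1j=\begin{cases}\sigma_\beta,&r\le2,\\ F_0j\sigma_\beta,&r\ge2.\end{cases}
\]
Near $r=2$ the map $\sigma_\beta$ takes values in $B$, so the two formulas agree. Where $t>0$ or $r>3$ they give $F_0j$. Thus $F_1$ is a local diffeomorphism, and $F_1j$ is the identity on the whole half-tube $\{t<1,\ r\le1\}$.

This half-tube contains $Q=\{r^2\le1-e^t\}$, which is disjoint from $E$. The diffeomorphism $(t,x)\mapsto(t,\sqrt{(e^t-1)/t}\;x)$ carries the solid paraboloid $\{t\le-r^2\}$ onto $Q$. So $Q$ is the image of a half-space under a diffeomorphism of $\R^4$. Let $\Theta$ be the corresponding reflection, which fixes $\partial Q$ and exchanges its sides. Set $F=\Theta F_1$, and define $h=F=\Theta j^{-1}$ on $j(Q)$.

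The set $j(\partial Q)\cup\{\infty\}$ is a three-sphere in the one-point compactification of $X$, locally flat except possibly at $\infty$. By Cantrell's theorem, $X\setminus j({\rm int}\,Q)$ is homeomorphic to $\R^3\times[0,\infty)$, as is $Q$. Using these product structures, extend $j^{-1}:j(\partial Q)\to\partial Q$ to a homeomorphism between the two. This completes $h$, with $O=\R^4\setminus Q$.\epf

\subsect{3. Winding}

Let $e$ be a basis of the tangent space at a point $y$ of a spacetime. Transport $e$ parallelly along a curve from $y$, and integrate the Euclidean norm of the components of the velocity in that basis. We call the result the {\bf $e$-length} of the curve. It is Schmidt's generalized affine parameter \cite[\S8.1]{he}.

The next construction imitates the universal cover of Minkowski space with a two-plane removed. It puts a large volume within a small $e$-length of $y$, without changing the manifold.

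\statem{Lemma 3}{Let $(X,g)$ be a spacetime and $O\subset X$ an open set. Let $y$ be the initial point of a continuous ray in $O$ that is proper in $X$. Let $\kappa$ be a compact geodesic segment ending at $y$, let $e$ be a basis at $y$, and let $n\ge1$. There are a local diffeomorphism $\Phi:X\to X$, equal to the identity near $(X\setminus O)\cup\kappa$, and a compact set $Z$ with the following property. For the metric $\Phi^*g$, the endpoints of curves from $y$ in $Z$ of $e$-length at most $1/n$ cover a set of volume at least $n$.}

\pf By smoothing and general position, take the ray to be smoothly embedded and to meet $\kappa$ only at $y$. Choose a ray chart with image in $O$ and $j(\frac12,0)=y$. Rescale it about $(\frac12,0)$ so that curves from $y$ in $j(B)$ of coordinate length at most $7$ have $e$-length at most $1/n$. Contract it further in the $x$ directions so that $j(P)$ misses $\kappa$.

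On $\{t>-1\}$ write $x_1+i(t+1)=\rho e^{i\vartheta}$ with $0<\vartheta<\pi$, and put $d^2=\rho^2+x_2^2+x_3^2$. Let $\psi(d)$ be smooth and non-increasing, equal to $1$ for $d\le\frac14$ and to $0$ for $d\ge\frac12$. For $\ell\ge4$ define
\[
\omega:\ (\rho e^{i\vartheta},x_2,x_3)\longmapsto\big(\rho e^{i(1+(\ell-1)\psi(d))\vartheta},x_2,x_3\big).
\]
This is a local diffeomorphism into $\R^4$, with Jacobian $1+(\ell-1)\psi$. Take $\beta=1$ for $r\le2$. In the ray chart let $\Phi=\omega\sigma_\beta$ for $r<2$ and $\Phi=\sigma_\beta$ for $r>1$. Extend $\Phi$ by the identity outside $j(P)$.

Use $\sigma_\beta$ to identify $\{r<2\}$ with $\{t>-1,\ r<2\}$, so that $\Phi$ becomes $\omega$. The compact set
\[
Z_0=\{d\le\tfrac14,\ \rho\ge\tfrac18,\ \tfrac\pi4\le\vartheta\le\tfrac{3\pi}4\}
\]
has $\Phi^*g$-volume at least a fixed positive multiple of $\ell$. Choose $\ell$ so that this exceeds $n$. Each point of $Z_0$ is reached from $(\frac12,0)$ in four steps, whose images under $\omega$ have the stated coordinate lengths.
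\begin{enumerate}
\item Descend the $t$ axis to $\rho=\frac12$, then follow that circle to $\vartheta=1/\ell$. The length is at most $1+\pi/4$.
\item Move radially to $\rho=1/\ell$. The image angle changes monotonically by less than $1$, so the length is at most $1$.
\item Turn to the required $\vartheta$. The length is at most $\pi$.
\item Move linearly in $(\rho,x_2,x_3)$ to the point. The length is at most $\frac12$.
\end{enumerate}
The images lie in $B$ and have total length less than $7$. The paths themselves lie in a compact subset $Z$ of $\{t>-1,\ r<2\}$. Local isometries preserve $e$-length, and the lemma follows.\epf

\sect{IV. Vacuum Data Near a Sphere}

A {\bf collar} is a set of vacuum data on $I\times S^2$, where $I$ is an open interval with coordinate $s$. Two collars {\bf overlap} if, after a translation of $s$, they coincide on $J\times S^2$ for some non-empty open interval $J$. They are {\bf linked} if they are the ends of a finite chain in which consecutive collars overlap. This is an equivalence relation, and we shall prove that it has only one class.

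We use a variant of the conformal ansatz, as in \cite{cs}. For data $u=(\gamma,\pi)$ and a pair $z=(\phi,Y)$ consisting of a function and a vector field, put
\[
u[z]=\big(e^{2\phi}\gamma,\ \pi^{ij}+D^iY^j+D^jY^i\big).
\]
After its first component is multiplied by $-e^{2\phi}/4$, the equation $\C(u[z])=0$ reads
\begin{equation}
\big(\Delta\phi,\ D_j(D^iY^j+D^jY^i)\big)={\cal N}_u(z,Dz).\label{ell}
\end{equation}
Here $D$ and $\Delta$ belong to $\gamma$, and ${\cal N}_u$ is analytic in $z$, $Dz$ and the two-jet of $u$. The principal symbol
\[
(\phi,Y)\mapsto\big(|\xi|^2\phi,\ |\xi|^2Y+\langle\xi,Y\rangle\xi\big)
\]
is positive definite. So (\ref{ell}) is strongly elliptic, and every surface is non-characteristic.

\statem{Lemma 4}{Let $u$ be a collar and $s_0\in I$. For small $\delta$, on $[s_0-\delta,s_0+\delta]\times S^2$ the data $u$ are a $C^\infty$ limit of analytic collars. If $u$ is only of class $C^{10}$, the same holds with $C^3$ convergence.}

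\pf Consider (\ref{ell}) on $\Omega=\{|s-s_0|<2\delta\}$, with $z=0$ on the boundary. Since $u$ is vacuum, $z=0$ is a solution. Let $L$ be the linearization in $z$ there. Integration by parts and the Poincar\'e inequality give, in $L^2(\Omega)$,
\[
-\langle Lz,z\rangle\ge\|Dz\|^2-C\|z\|\big(\|z\|+\|Dz\|\big),\qquad\|z\|\le C\delta\|Dz\|,
\]
with $C$ independent of small $\delta$. Fix $\delta$ so that $-L$ is coercive. By Schauder theory, $L$ is an isomorphism from $C^{k+2,\alpha}$ with zero boundary values onto $C^{k,\alpha}$, for every $k$.

Identify $\bar\Omega$ with a Euclidean shell, and approximate $u$ in $C^\infty$ by data $u_n$ with polynomial components. The implicit function theorem gives solutions $z_n$ of (\ref{ell}) for $u_n$. By local uniqueness they tend to zero in every $C^{k+2,\alpha}$. They are analytic in $\Omega$ by Morrey's theorem on analytic elliptic systems \cite{mo}. The collars $u_n[z_n]$ are as required. For $u$ of class $C^{10}$, use the same argument with $k=2$.\epf

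Apply the last assertion to a shell through the point given by the theorem of Beig, Chru\'sciel and Schoen. Since absence of KIDs is open, we obtain an analytic collar $w$ with no KIDs. By the Fact, $w$ is rigid at every point. We keep $w$ fixed, with $0$ in its interval.

\statem{Lemma 5}{Let a collar $u$ have no KIDs on $\Omega=(a,b)\times S^2$, where $[a,b]\subset I$. If collars $v_n$ converge to $u$ in $C^\infty(\bar\Omega)$, then $v_n$ is linked to $u$ for large $n$.}

\pf This is the usual gluing argument. Let $\chi(s)$ be a cutoff equal to $0$ near $s\le a$ and to $1$ near $s\ge b$. Apply the Deformation Theorem to $u_n=(1-\chi)u+\chi v_n$ and $f_n=-\C(u_n)$. The resulting collar overlaps both $u$ and $v_n$.\epf

The data of physical interest often do have KIDs. However, we are free to discard part of a collar, and so we can destroy the KIDs in the part to be discarded.

\statem{Lemma 6}{Let $u$ be any collar and $D$ a closed coordinate ball in it, centered at $p$. Let $v_n$ be vacuum data near $D$ converging to $u$ in $C^\infty(D)$. For large $n$ there is a collar that overlaps $u$ and equals $v_n$ near $p$.}

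\pf Choose $a<b<c$ in $I$ with $D\subset(a,b)\times S^2$. With a cutoff, change $u$ inside a small ball in $(b,c)\times S^2$ so that near its center it is a copy of a piece of $w$. Call the result $u^*$. It is vacuum for $s<b$, though not everywhere.

Let $D'\subset{\rm int}\,D$ be a smaller closed ball about $p$, and put $\Omega=((a,c)\times S^2)\setminus D'$. Any KID of $u^*$ on $\Omega$ vanishes on the copy of $w$, and therefore vanishes identically.

Take a cutoff $\chi$ supported in ${\rm int}\,D$ and equal to $1$ near $D'$. Put
\[
u_n=u^*+\chi(v_n-u),\qquad f_n=\C(u^*)-\C(u_n).
\]
The $f_n$ tend to zero and are supported in a fixed compact subset of $\Omega$. The Deformation Theorem gives $u_n'$ with $\C(u_n')=\C(u^*)$. Its restriction to $s<b$ is vacuum, equals $u$ for $s<a$, and equals $v_n$ on $D'$.\epf

We also need paths of collars. Let $u$ be analytic data near $S=\{0\}\times S^2$, not necessarily vacuum. Solve (\ref{ell}) by the Cauchy--Kovalevskaya theorem with $z=\partial_sz=0$ on $S$. The local solutions patch by uniqueness, and we write $\hat u=u[z]$ for the resulting analytic collar. It has three properties.
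\begin{enumerate}
\item[(a)] If $u$ is vacuum, then $\hat u=u$ near $S$, by uniqueness.
\item[(b)] Any finite jet of $\hat u$ at $p\in S$ is determined by a finite jet of $u$ at $p$, by the recursion for the Taylor coefficients.
\item[(c)] For a segment $u_\lambda=(1-\lambda)u_0+\lambda u_1$ of analytic data, the $\hat u_\lambda$, $0\le\lambda\le1$, are defined on a common collar and are jointly analytic in $\lambda$ and the point. To see this, treat $\lambda$ as another independent variable and use compactness of $[0,1]\times S$.
\end{enumerate}

\statem{Linking Theorem}{Any two collars with the same $\Lambda$ are linked.}

\pf We first link an arbitrary collar $u$ to an analytic collar with no KIDs. Translate so that $0\in I$, and fix $p\in S$. By Lemmas 4 and 6, $u$ overlaps a collar $u'$ that agrees near $p$ with an analytic collar $v$ defined around $S$.

Apply (c) to the segment from $v$ to $w$. By (a), this gives an analytic path of collars $v_\lambda$ with $v_0=v$ and $v_1=w$. Evaluate on $v_\lambda$ a determinant that certifies rigidity of $w$ at $p$. The result is analytic in $\lambda$ and non-zero at $\lambda=1$. Hence $v_{\lambda_n}$ is rigid at $p$ for some sequence $\lambda_n\to0$.

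These data converge to $u'$ on a small ball about $p$. By Lemma 6, $u'$ overlaps a collar $u''$ that is rigid at $p$. Rigidity at $p$ is an open condition, so Lemmas 4 and 5 link $u''$ to an analytic collar that is rigid at $p$. This collar has no KIDs, and is therefore rigid everywhere.

It remains to link two analytic, everywhere rigid collars $u_0,u_1$ around $S$. Choose distinct $p_0,p_1\in S$. For $\eta$ in the unit sphere of $\R^3$ put
\[
\psi(\eta)=\frac{|\eta-p_0|^{2m}}{|\eta-p_0|^{2m}+|\eta-p_1|^{2m}},\qquad u_*=(1-\psi)u_0+\psi u_1 .
\]
The data $u_*$ are analytic. For $i=0,1$, all data on the segment from $u_i$ to $u_*$ agree with $u_i$ to order $2m-1$ at $p_i$. Take $m$ large. By (a), (b) and (c), there is a continuous path of collars from $u_i$ to $\hat u_*$, all rigid at $p_i$. By Lemma 5 the linking class is locally constant along this path, and hence constant. So $u_0$ and $u_1$ are both linked to $\hat u_*$.\epf

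\sect{V. The Road to a Vacuum Interior}

The overlaps in a chain need not occur in increasing order of $s$, so a chain cannot in general be assembled into one set of initial data. Once the data are developed in time, however, there is room to turn around in the $(t,s)$ plane.

\statem{Filling Theorem}{For every exterior field $g$ there is a vacuum metric on standard $\R^4$ that equals $g$ on $E$ and has a temporal function equal to $t$ on $E$.}

\pf By Lemma 1 it suffices to construct the metric and the function on a neighborhood of $E\cup\{t=0\}$.

We begin by adjusting coordinates just inside the tube. Choose $0<a<b<b'<1$ so that $g$ is defined near $\{t=0,\ r\ge a\}$. Let $\Gamma(t,x)$ be the point at proper time $t$ on the future normal geodesic from $(0,x)$. Let $\chi(r)$ be a cutoff equal to $1$ for $r\le b$ and to $0$ for $r\ge b'$. The map ${\rm id}+\chi(\Gamma-{\rm id})$ fixes the slice $t=0$, and there its $t$ derivative has positive $t$ component. It is therefore a local diffeomorphism near the slice. The pullback of $g$ is vacuum, is unchanged for $r\ge b'$, and has Gaussian form for $a<r<b$. The function $t$ is still temporal near the slice, which is spacelike.

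Let $u_{\rm out}$ be the collar induced on $a<r<b$, with $s=r$. Let $u_{\rm in}$ be the collar obtained, in polar coordinates, by puncturing a small ball with $\pi=0$ and constant sectional curvature $\Lambda/3$. The Linking Theorem gives a chain
\[
u_{\rm in}=u_0,\ u_1,\ \dots,\ u_n=u_{\rm out}
\]
on intervals $I_i$. Translate $I_{n-1},\dots,I_0$ in turn so that $u_{i-1}=u_i$ near $\{s_i\}\times S^2$ for some $s_i\in I_{i-1}\cap I_i$. Let $s_0$ be the left endpoint of $I_0$, which corresponds to the center of the ball.

Develop $u_i$ to a vacuum metric $g_i=-dt^2+\gamma_i(t)$ on $W_i\times S^2$, where $W_i$ is a connected open neighborhood of $\{0\}\times I_i$ in the $(t,s)$ plane. For $g_0$ use the development of the whole ball, and for $g_n$ the Gaussian form of $g$. Then $g_{i-1}=g_i$ near $\{(0,s_i)\}\times S^2$.

In a connected open subset of the plane, any two germs of regular curves can be joined by a regular arc, possibly with self-crossings. Hence there are numbers $0=r_0<r_1<\dots<r_{n+1}=b$ and a smooth regular curve $c:(0,b)\to\R^2$ such that
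\begin{itemize}
\item $c(r_i)=(0,s_i)$ for $1\le i\le n$;
\item $c(r)\in W_i$ for $r_i<r<r_{i+1}$, $0\le i\le n$;
\item $c(r)=(0,s_0+r)$ for $r$ near $0$, and $c(r)=(0,r)$ for $r$ near $b$.
\end{itemize}
Let $\nu$ be the Euclidean unit normal to $c$ that equals $(1,0)$ near $r=b$. It has the same value near $r=0$, since the tangents there agree. The map
\[
G(t,r)=c(r)+t\,\nu(r)
\]
is a local diffeomorphism near $t=0$. For small $|t|$ and $r$ between $r_i$ and $r_{i+1}$, use the metric $(G\times{\rm id}_{S^2})^*g_i$, and take the first component of $G$ as temporal function.

These definitions agree near each $r=r_i$, $1\le i\le n$. Near $r=0$ they give the development of the ball with its Gaussian time, and so extend smoothly across the axis. Near $r=b$ the map $G$ is the identity, and they join the adjusted exterior metric and its function $t$. We have thus covered a neighborhood of $E\cup\{t=0\}$.\epf

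Wherever $c$ reverses its $s$ direction, the disc $\{t=0,\ r\le1\}$ is timelike. This is why the result does not conflict with the positive mass theorem.

\sect{VI. Geometry and Physics on $\R^4_\Theta$}

\statem{Main Theorem}{Let $X$ be any smooth manifold homeomorphic to $\R^4$. There is a homeomorphism $h:X\to\R^4$, which is a diffeomorphism over a neighborhood of $E$, with the following property. For every $\Lambda$ and every exterior field $g$ there is a smooth Lorentz metric $\hat g$ on $X$ such that\\[2pt]
{\rm(i)} $\Ric\hat g=\Lambda\hat g$ on all of $X$;\\
{\rm(ii)} $\hat g=h^*g$ on $h^{-1}(E)$;\\
{\rm(iii)} $\hat g$ has a temporal function equal to $t\circ h$ on $h^{-1}(E)$;\\
{\rm(iv)} if $g$ is complete at infinity, then $(X,\hat g)$ is inextendible.}

\pf Take $h$ and $F$ from Lemma 2, and pull back by $F$ the metric and the function of the Filling Theorem. This gives a metric $g^{(0)}$ satisfying (i)--(iii). Suppose now that $g$ is complete at infinity. We obtain (iv) by a sequence of windings.

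Choose compact sets $V_1,V_2,\ldots\subset TX$ such that every vector has arbitrarily small neighborhoods in the list, and each set is listed infinitely often. Fix a smooth frame field on $X$. We construct metrics $g^{(n)}$ and closed sets
\[
A_n=h^{-1}\big(E\cup\{|t|\le b_n\}\big),\qquad b_0=1,\quad b_n\ge b_{n-1}+1,
\]
with $g^{(n)}=g^{(n-1)}$ near $A_{n-1}$. At stage $n$ consider the $g^{(n-1)}$-geodesics with initial vector in $V_n$, and use the first of the following cases that applies.
\begin{enumerate}
\item All of them exist on $[0,1]$. Keep the metric, and take $A_n$ to contain the compact set that they sweep out.
\item One of them has maximal forward domain $[0,T)$ with $T\le1$, and stays in $A_{n-1}$. Keep the metric.
\item One of them reaches a point $y\notin A_{n-1}$ at a parameter less than $1$. Let $\kappa$ be the segment up to $y$, and let $e$ be the fixed frame at its initial point, transported to $y$. Lemma 3 applies with $O=X\setminus A_{n-1}$, since a $t$ line in the coordinates $h$ provides the ray. Put $g^{(n)}=\Phi^*g^{(n-1)}$, pull back the temporal function as well, and take $A_n\supset\kappa\cup Z$.
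\end{enumerate}
These cases are exhaustive. The interiors of the $A_n$ cover $X$, so the metrics and temporal functions are eventually constant near every point. The limit $\hat g$ satisfies (i)--(iii) and equals $g^{(n)}$ near $A_n$.

Suppose that $(X,\hat g)$ is a proper open subset of a connected $C^2$ spacetime $X'$. A normal neighborhood of a boundary point contains a geodesic from a point of $X$ to that boundary point. So there is $v\in TX$ whose geodesic in $X'$ exists on $[0,1]$ and does not stay in $X$. Choose a neighborhood $V$ of $v$ from the list, so small that all geodesics from $V$ exist in $X'$ on $[0,1]$. Consider a stage with $V_n=V$.

Case 1 cannot occur, because the geodesic of $v$ would then stay in $X$.

In case 2 the chosen geodesic has an accumulation point in $X$ as its parameter tends to $T$. Otherwise, since $A_{n-1}$ is the union of $h^{-1}(E)$ and a compact set, it would eventually lie in $h^{-1}(E)$ and leave every compact set, contrary to completeness at infinity. But it is also a $\hat g$-geodesic from $V$, so it converges in $X'$ together with its velocity. Its limit must be the accumulation point, which lies in $A_{n-1}$. It can then be continued for $g^{(n-1)}$, a contradiction.

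Case 3 therefore occurs at each of these infinitely many stages. The frames $e$ used there lie in a compact subset of the frame bundle of $X'$, namely the set obtained by transporting the fixed frames along the geodesics from $V$ over $[0,1]$. Now $e$-length is the length of the horizontal lift for a continuous Riemannian metric on the frame bundle \cite[\S8.3]{he}. Hence there is $\epsilon>0$ such that all curves of $e$-length at most $\epsilon$, starting from any of these frames, stay in one compact subset of $X'$. By Lemma 3 that compact set has volume at least $n$ for arbitrarily large $n$, which is impossible.\epf

When $X$ is exotic, $h$ cannot be a global diffeomorphism. The exoticness is thus confined to the tube in the sense of \cite{b1}, and the vacuum equations now hold inside the tube as well.

\statem{Corollary (Kerr sources)}{Let $m$ and $a$ be any real numbers and let $R>2|m|$. Every $\R^4_\Theta$ has a smooth, Ricci-flat, stably causal, inextendible metric that is exactly the Kerr metric with parameters $(m,a)$ on $r\ge R$, for all time. The boundary $r=R$ is timelike and encloses the exoticness. If $m>0$ and $|a|\le m$, any $R>m+\sqrt{m^2-a^2}$ will do.}

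\pf Treat Boyer--Lindquist coordinates as polar coordinates, and put
\[
\Sigma=r^2+a^2\cos^2\theta,\quad\Delta=r^2-2mr+a^2,\quad A=(r^2+a^2)\Sigma+2mra^2\sin^2\theta .
\]
In the stated ranges $\Delta>0$ and $A>0$. So $g^{tt}=-A/(\Sigma\Delta)<0$ and $g^{rr}=\Delta/\Sigma>0$. Along any geodesic there are constants ${\cal E},L,\mu,{\cal K}$ with \cite{car}
\[
\Sigma^2\dot r^2=\Pi^2-\Delta(\mu r^2+{\cal K}),\qquad
\Sigma\dot t=\frac{(r^2+a^2)\Pi}{\Delta}-a(a{\cal E}\sin^2\theta-L),
\]
where $\Pi=(r^2+a^2){\cal E}-aL$. Thus $\dot r$ and $\dot t$ are bounded while $r\ge R$, and the field is complete at infinity. Rescale $r$ and apply the Main Theorem.\epf

If the exterior is Minkowskian, we may use the Minkowski metric itself in place of the Filling Theorem. All later steps are pullbacks, and so we obtain the following.

\statem{Corollary (flat tubes)}{Every $\R^4_\Theta$ has a flat, stably causal, inextendible metric that is Minkowskian outside a timelike tube.}

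Two natural strengthenings of the Main Theorem are false. First, stable causality cannot be replaced by global hyperbolicity, because a contractible globally hyperbolic four-manifold is diffeomorphic to standard $\R^4$ \cite{cn}. Second, the tube cannot carry charge. A source-free Maxwell field and its dual are closed two-forms, and every two-sphere in $X$ is null-homologous, so both fluxes vanish. Hence no charged Kerr--Newman exterior has a source-free continuation to $X$. In this respect an exotic tube differs from a wormhole.

\sect{VII. Conclusion and Conjectures}

Read as a statement about the existence of smooth vacuum solutions, Brans's conjecture holds for every exotic $\R^4$ and every exterior field. A tube with no matter and trivial topology can display any mass and angular momentum, and the spacetime need have neither closed causal curves nor an extension.

The same results limit what can be attributed to exoticness. The Main Theorem also holds for standard $\R^4$, and every exotic $\R^4$ also admits a flat exterior. So the exterior field does not reveal the smooth structure, and the smooth structure does not force a field. Any such relation must depend on a further global condition. The natural candidate is geodesic completeness, which our construction does not provide. We leave the following statement open.

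\statem{Conjecture}{Let $X$ be homeomorphic to $\R^4$. If $X$ carries a geodesically complete, stably causal, Ricci-flat metric that is Minkowskian outside a tube, in the sense of the Main Theorem, then $X$ is diffeomorphic to $\R^4$.}

\end{document}
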